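\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\lla}{{\boldsymbol\lambda}}
\newcommand{\kka}{{\boldsymbol\kappa}}
\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slm}{\mathfrak{sl}_m}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A basis of conformal blocks]{A basis of conformal blocks in the tensor product of symmetric powers for arbitrary marked points}
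\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit basis of the $\slm$ conformal blocks on the sphere with symmetric powers of the vector representation at the finite marked points. It is a basis at every level, for all distinct marked points, and over every field. Hence products of level one blocks always span, as Rim\'anyi and Varchenko conjectured for vector representations. We also disprove and correct their conjecture on a basis at level two.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the vector representation of $\slm$, let $\lla\in\N^m$ be a partition, and let $\ell\geq\lambda_1-\lambda_m$. Place symmetric powers $S^{k_1}V,\dots,S^{k_n}V$ at distinct points $z_1,\dots,z_n$ of the sphere, and the dual of the irreducible module of highest weight $\lla$ at infinity. The level $\ell$ conformal blocks form a space of polynomials $\CB^\ell_\zz(\kk,\lla)$. For $k_1=\dots=k_n=1$, Rim\'anyi and Varchenko \cite{RV} found a formula for the level one blocks, and showed that their products span this space when $\zz$ is generic. They conjectured that the products span for all $\zz$ with distinct coordinates \cite[Section 7.5]{RV}.

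\medskip

We construct explicit alternating sums $B(M)$ of such products, with integer polynomials in $\zz$ as coefficients. Our main result, Theorem \ref{thm:main}, says that they form a basis of $\CB^\ell_\zz(\kk,\lla)$ for all $m,\ell,\kk,\lla$, for {\em every} collection of distinct points, and over every field. In particular the conjecture holds, and the algebra of these conformal blocks is always generated at level one (Corollary \ref{cor:span}). The proof evaluates a block on a formal curve and reads off the lowest monomial of the result. It uses neither the Verlinde formula nor the KZ connection.

\medskip

The closest earlier results are over $\C$. For $m=2$, generation at level one goes back to Castravet and Tevelev \cite{CT}, see also \cite{SX}. For any $m$ and generic points it was proved by Manon \cite{M}. He also allows dual symmetric powers and obtains the Koszul and Gorenstein properties, which we do not consider. For fundamental representations, Kato and Loktev \cite{KL} showed by homological methods that conformal coinvariants form a free module over a ring of symmetric polynomials; see also \cite{S}. Rank-level duality \cite{NT,O} suggests another approach to the spanning statement over $\C$. We do not use it, and recover a special case of it in Section \ref{sec:dual}.

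\medskip

One may also ask for a basis consisting of single products and valid for all $\zz$. For $m=\ell=2$ and $\lla=(N,N)$ a candidate is proposed in \cite[Conjecture 6.5]{RV}. In Section \ref{sec:products} we show that it fails for every $N\geq3$. For vector representations we then give such a basis whenever $m=2$ or $\ell=2$. We do not know whether one always exists when $m,\ell\geq3$.

\medskip

\noindent{\bf Conventions.} We work over a field $\K$, with $m\geq2$, $\ell\geq1$ and distinct $z_1,\dots,z_n\in\K$. We write $[n]=\{1,\dots,n\}$, $|\lla|=\sum\lambda_i$, $d(\lla)=\lambda_1-\lambda_m$, and assume $d(\lla)\leq\ell$. After renumbering the points and omitting those with $k_a=0$, we have $k_1\geq\dots\geq k_n\geq1$. We assume $\sum k_a=|\lla|$, and put
$$n_s=\#\{a: k_a\geq s\},\qquad s=1,\dots,k_1 .$$

\section{Spaces of conformal blocks}

\subsection{Definition.}
Let $S(\kk)=S^{k_1}V\otimes\dots\otimes S^{k_n}V$ be the space of polynomials in $y^{(i)}_a$, $i\in[m]$, $a\in[n]$, that are homogeneous of degree $k_a$ in $y^{(1)}_a,\dots,y^{(m)}_a$ for each $a$. A polynomial has {\em weight} $\lla$ if it is homogeneous of degree $\lambda_i$ in $y^{(i)}_1,\dots,y^{(i)}_n$ for each $i$. Let $\eps$ be an indeterminate.

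\begin{definition}\label{def:CB}
The space $\CB^\ell_\zz(\kk,\lla)$ consists of the $p\in S(\kk)$ of weight $\lla$ such that
\begin{enumerate}
\item[(i)] for $i<j$, the substitution $y^{(j)}_a\mapsto y^{(j)}_a+\eps y^{(i)}_a$, $a\in[n]$, does not change $p$;
\item[(ii)] the substitution $y^{(m)}_a\mapsto y^{(m)}_a+\eps z_ay^{(1)}_a$, $a\in[n]$, turns $p$ into a polynomial of degree at most $\ell-d(\lla)$ in $\eps$.
\end{enumerate}
\end{definition}

Over $\C$ these conditions say that $p$ is a singular vector killed by the operator $(\sum_a z_ay^{(1)}_a\partial/\partial y^{(m)}_a)^{\ell-d(\lla)+1}$. This is the description of conformal blocks from \cite{FSV}. For $\kk=(1,\dots,1)$ it is the definition used in \cite{RV}.

\subsection{Level one blocks and their products.}
For $r=mc+i$ with $c\geq0$, $i\in[m]$, put $v_r(a)=z_a^c\,y^{(i)}_a$. Define
$$F(a_1,\dots,a_\kappa)=\det\big(v_r(a_t)\big)_{t,r\in[\kappa]} .$$
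For $U\subset[n]$ we define $F(U)$ by listing $U$ in increasing order, with $F(\emptyset)=1$. For $m=2$ these determinants appear in \cite{CT}. The weight of $F(U)$ is $\mu(|U|)$, where $\mu(\kappa)\in\N^m$ is the unique partition of $\kappa$ with $d(\mu(\kappa))\leq1$. Laplace expansion and the Vandermonde formula give $F(U)=\pm\prod_{a<b\in U}(z_a-z_b)\cdot P(U)$, where
\begin{equation}\label{eq:P}
P(U)=\sum_{\substack{U=I_1\sqcup\dots\sqcup I_m\\ |I_i|=\mu(|U|)_i}}\ \frac{\prod_i\prod_{a\in I_i}y^{(i)}_a}{\prod_{i<j}\prod_{a\in I_i,\,b\in I_j}(z_a-z_b)}
\end{equation}
is the level one block of \cite{RV}.

Let $\U=(U_1,\dots,U_\ell)$ be subsets of $[n]$ such that each $a$ lies in exactly $k_a$ of them and $\sum_j\mu(|U_j|)=\lla$. Put $Q(\U)=\prod_jP(U_j)$. For vector representations the next statement is \cite[Proposition 6.3]{RV}.

\begin{proposition}\label{prop:Q}
We have $Q(\U)\in\CB^\ell_\zz(\kk,\lla)$.
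\end{proposition}

\begin{proof}
Substitution (i) acts on $F(U)$ by column operations. Substitution (ii) replaces each column $v_{mc}$ by $v_{mc}+\eps v_{mc+1}$. So it fixes $F(U)$ if $m\nmid|U|$, and gives degree at most one otherwise. Exactly $d(\lla)$ of the numbers $|U_j|$ are not divisible by $m$.
\end{proof}

Give a box of the Young diagram of $\lla$ the {\em color} $j\in[\ell]$ if its column number is congruent to $j$ modulo $\ell$. Let $\kappa_j$ be the number of boxes of color $j$. We call $\kappa_1,\dots,\kappa_\ell$ the {\em standard sizes}. As $d(\lla)\leq\ell$, column $c+\ell$ is empty unless column $c$ has $m$ boxes. Hence row $i$ has $\mu(\kappa_j)_i$ boxes of color $j$, and $\sum_j\mu(\kappa_j)=\lla$.

\section{The $B(M)$ functions}

\subsection{Admissible monomials.}
Take new variables $\xi_0,\xi_1,\dots$. The {\em letter} of $\xi_u$ is the $i\in[m]$ with $i\equiv-u \pmod m$. We write monomials as $\xi_{u_1}\xi_{u_2}\cdots$ with $u_1\leq u_2\leq\cdots$. The letters of the factors form the {\em word} $w_1w_2\cdots$ of the monomial. A monomial is a {\em walk} if $u_1\leq m-1$ and $u_{t+1}-u_t\leq m-1$ for all $t$.

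\begin{definition}
Let $X(\kk)$ be the set of monomials that can be written as $M_1\cdots M_{k_1}$, where $M_s$ is a walk of degree $n_s$. A word is {\em admissible} if it has content $\lla$, and the content $\nu$ of each initial segment satisfies
$$\nu_1\geq\dots\geq\nu_m\geq\nu_1-\ell .$$
Let $\A^\ell(\kk,\lla)$ be the set of monomials in $X(\kk)$ whose word is admissible.
\end{definition}

Every word belongs to exactly one walk. So for $\kk=(1,\dots,1)$ the set $\A^\ell(\kk,\lla)$ is just the set of admissible words.

\subsection{Colors and threads.}
Fix $M=\xi_{u_1}\cdots\xi_{u_{|\lla|}}\in\A^\ell(\kk,\lla)$. We call $t=1,\dots,|\lla|$ {\em indices}, and $u_t$ the {\em value} of $t$. Enter the indices one by one in the diagram of $\lla$, putting $t$ in the first free box of row $w_t$. Let $j_t$ be the color of this box. Put
$$\kappa_j(t)=\#\{t'\leq t: j_{t'}=j\},\qquad r_t=\kappa_{j_t}(t).$$
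Let $t^+$ be the next index after $t$ of the same color, if there is one.

\begin{lemma}\label{lem:colors}
\begin{enumerate}
\item[(a)] The indices of a given color have the letters $1,2,\dots,m,1,2,\dots$ in this order.
\item[(b)] For all $t\geq0$ we have $\kappa_1(t)\geq\dots\geq\kappa_\ell(t)\geq\kappa_1(t)-m$.
\item[(c)] Suppose $t^+$ exists. Then $u_{t^+}\geq u_t+m-1$. If $t'<t$ has the same letter as $t$, then $(t')^+$ exists and is less than $t^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility each column is filled from the top, and column $c+\ell$ is started only after column $c$ has $m$ entries. This gives (a). If $t$ is in the box $(i,c)$, then $t^+$ is in $(i+1,c)$ for $i<m$ and in $(1,c+\ell)$ for $i=m$. This gives (c), since $u_{t^+}-u_t$ is nonnegative and congruent to $-1$ modulo $m$. If $m\geq\nu'_1\geq\nu'_2\geq\cdots$ are the column lengths after $t$ steps, then $\kappa_j(t)=\sum_{q\geq0}\nu'_{j+q\ell}$. This gives (b).
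\end{proof}

Choose a factorization $M=M_1\cdots M_{k_1}$ into walks of degrees $n_s$. We divide the indices into {\em threads} $A_1,\dots,A_{k_1}$ with $M_s=\prod_{t\in A_s}\xi_{u_t}$, treating the values $x=0,1,2,\dots$ in turn. Say that $A_s$ {\em jumps to} $x$ if $\xi_{x-m+1}$, $\xi_x$ are consecutive factors of $M_s$. List the threads that jump to $x$ in increasing order of their last index of value $x-m+1$. The $h$-th thread of the list receives the $h$-th index of value $x$. The remaining indices of value $x$ are distributed in any way that gives each thread the required number.

If $t$ is the $a_t$-th element of its thread, put
$$g_t=\frac{u_t+r_t}{m},\qquad c_t=a_t-g_t .$$
By Lemma \ref{lem:colors}(a), $g_t$ is a positive integer.

\begin{lemma}\label{lem:threads}
We have $c_t\geq0$. If $t'<t$ lie in the same thread, then either $c_{t'}<c_t$, or $c_{t'}=c_t$ and $j_{t'}\geq j_t$.
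\end{lemma}

\begin{proof}
Since $w_1=1$, all values are at least $m-1$. So the first index $t$ of a thread has value $m-1$, and by Lemma \ref{lem:colors}(c) it is the first of its color. Hence $g_t=1$ and $c_t=0$. It remains to prove the second claim for consecutive elements $t'<t$ of a thread.

Suppose that $(t')^+<t$. Then $u_{t'}+m-1\leq u_{(t')^+}\leq u_t$, so the thread jumps to $x=u_t$. Let it be the $h$-th in the list. Then $t$ is the $h$-th index of value $x$, and there are at least $h$ indices $t''\leq t'$ of value $x-m+1$. By Lemma \ref{lem:colors}(c), the corresponding indices $(t'')^+$ are distinct, are less than $t$, and have value $x$. This is a contradiction.

Thus no index of color $j_{t'}$ lies strictly between $t'$ and $t$. If $j_t=j_{t'}$, then $r_t=r_{t'}+1$. Otherwise $r_{t'}=\kappa_{j_{t'}}(t)$. By Lemma \ref{lem:colors}(b), $r_t-r_{t'}\leq0$ if $j_t>j_{t'}$, and $r_t-r_{t'}\leq m$ if $j_t\leq j_{t'}$. Since $u_t-u_{t'}\leq m-1$, the integer $g_t-g_{t'}$ is at most $0$ in the first case and at most $1$ in the second. Finally, $c_t-c_{t'}=1-(g_t-g_{t'})$.
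\end{proof}

\subsection{Definition, examples.}
Two indices are in the same {\em class} if they have the same thread, the same color and the same $c_t$. Let $\Sigma$ be the set of maps $\sigma$ from the indices to $[n]$ that send each $A_s$ bijectively onto $[n_s]$. Let $\sgn\sigma$ be the product of the signs of these bijections. Let $\Sigma^+\subset\Sigma$ consist of the maps that increase on each class.

\begin{definition}
We put
$$B(M)=\sum_{\sigma\in\Sigma^+}\sgn\sigma\ \prod_t z_{\sigma(t)}^{c_t}\ \prod_{j=1}^\ell F\big(\sigma(t): j_t=j\big),$$
where the arguments of $F$ are listed in increasing order of $t$.
\end{definition}

Each term is zero or a multiple of some $Q(\U)$ with standard sizes. So $B(M)\in\CB^\ell_\zz(\kk,\lla)$. For vector representations there is one thread, and $a_t=t$. In general $B(M)$ may depend on the choice of threads, and we fix one choice for each $M$.

\begin{theorem}\label{thm:main}
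For every field $\K$ and all distinct $z_1,\dots,z_n\in\K$, the polynomials $B(M)$, $M\in\A^\ell(\kk,\lla)$, form a basis of $\CB^\ell_\zz(\kk,\lla)$.
\end{theorem}

The proof occupies Sections \ref{sec:low} and \ref{sec:span}.

\begin{example}
Let $m=\ell=2$ and $\lla=(2,2)$. For $\kk=(1,1,1,1)$ the admissible words are $1212$ and $1122$. The exponents $c_t$ are $0,0,1,1$ and $0,1,1,2$, and
\begin{align*}
B(\xi_1\xi_2\xi_3\xi_4)&=\sum_{a<b,\ c<d}\sgn(abcd)\,z_cz_d\,F(a,b)F(c,d),\\
B(\xi_1^2\xi_2^2)&=\sum\sgn(abcd)\,z_bz_cz_d^2\,F(a,c)F(b,d),
\end{align*}
where $abcd$ runs over permutations of $1234$. For $\kk=(2,1,1)$ the only admissible monomial is $M=(\xi_1\xi_2^2)(\xi_1)$. The threads $\{1,3,4\}$, $\{2\}$ give $B(M)=(z_3-z_2)F(1,2)F(1,3)$.
\end{example}

\section{Lowest monomials}\label{sec:low}

\subsection{Evaluation on a formal curve.}
For a homogeneous polynomial $p$ in the $y$ variables, let $\hat p$ be the result of the substitution
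$$y^{(i)}_a=\sum_{g\geq1}\xi_{mg-i}\,z_a^{g-1}.$$
It is a possibly infinite combination of $\xi$-monomials of degree $\deg p$. With the convention $\xi_u=0$ for $u<0$, we have
\begin{equation}\label{eq:vhat}
\hat v_r(a)=\sum_{g\geq1}\xi_{mg-r}\,z_a^{g-1}\qquad\text{for all } r\geq1 .
\end{equation}

Write $M<M'$ if, for the largest $u$ such that the exponents of $\xi_u$ in $M$ and $M'$ differ, the exponent in $M$ is smaller. This order is compatible with multiplication, and it well-orders the monomials of a given degree. If $\hat p\neq0$, let $\low(p)$ be the lowest monomial of $\hat p$. Then $\low(pq)=\low(p)\low(q)$.

\begin{lemma}\label{lem:walk}
Every element of $X(\kk)$ equals $\low(p)$ for some $p\in S(\kk)$.
\end{lemma}

\begin{proof}
Let $W=\xi_{u_1}\cdots\xi_{u_q}$ be a walk with $q\leq n$. The numbers $\rho_b=mb-u_b$ are positive and strictly increasing. For $G=\det(v_{\rho_b}(a))_{a,b\in[q]}$, formula \eqref{eq:vhat} gives
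$$\hat G=\sum_e\det\big(z_a^{e_b-1}\big)\prod_b\xi_{me_b-\rho_b},$$
summed over sequences of distinct positive integers $e_1,\dots,e_q$. Suppose the monomial of a term is $\leq W$. We show that $e_t=t$ by descending induction on $t$. If this holds beyond $t$, then $me_b-\rho_b\leq u_t$ for all $b\leq t$. Some $b\leq t$ has $e_b\geq t$. For this $b$ we have $me_b-\rho_b\geq mt-\rho_t=u_t$, with equality only if $b=e_b=t$. Hence $\low(G)=W$, the coefficient being a Vandermonde determinant. A product of such determinants of sizes $n_1,\dots,n_{k_1}$ lies in $S(\kk)$.
\end{proof}

\subsection{Counting products of walks.}
Walks are a form of the descent monomials of Garsia and Stanton \cite{GS}. Their products correspond to the shuffles that Carlsson and Chou \cite{CC} use for Garsia--Procesi modules, and Corollary \ref{cor:low} below is an analogue of their theorem. Our count adapts the string argument for Demazure characters \cite{K}, which Gibson \cite{G} applied to products of monomial crystals.

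\begin{lemma}\label{lem:count}
We have $|X(\kk)|=\dim S(\kk)$.
\end{lemma}

\begin{proof}
For a finite set of monomials let $\ch$ be their sum, with $\xi_u$ replaced by $x_{u\bmod m}$. Let $h_k$ be the complete symmetric polynomial. We prove by induction on $n$ that
$$\ch X(\kk)=\prod_{a=1}^n h_{k_a}(x_0,\dots,x_{m-1}).$$
The case $n=0$ is trivial. Let $X_j\subset X(\kk)$ consist of the monomials without factors $\xi_u$, $u<j$. In an element of $X_{m-1}$ all $k_1$ walks start with $\xi_{m-1}$. Removing these first factors and lowering all subscripts by $m-1$ is a bijection onto $X(k_2,\dots,k_n)$. By induction the character of that set is symmetric, so
\begin{equation}\label{eq:top}
\ch X_{m-1}=x_{m-1}^{k_1}\prod_{a\geq2}h_{k_a}(x_0,\dots,x_{m-1}).
\end{equation}

Fix $0\leq j\leq m-2$, and put $L_c=\xi_{mc+j}$, $H_c=\xi_{mc+j+1}$. In a monomial consider the factors $L_0^{\alpha_0}H_0^{\beta_0}L_1^{\alpha_1}H_1^{\beta_1}\cdots$. Read each $H$ as an opening bracket and each $L$ as a closing bracket. The unmatched factors form a pattern $L\cdots LH\cdots H$. We may change the first unmatched $H_c$ to $L_c$, or the last unmatched $L_c$ to $H_c$. These two moves are mutually inverse, and preserve the order of the factors and the matching. They divide all monomials into {\em strings}. The {\em top} of a string is its element with no unmatched $L$.

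The set $X_j$ is a union of strings. Indeed, if an $H_c$ is unmatched, then $\beta_c>\alpha_{c+1}$. So in a factorization into walks, some walk has more factors $H_c$ than $L_{c+1}$. Change its first $H_c$ to $L_c$. The result could fail to be a walk only if this was its only $H_c$ and was followed by $L_{c+1}$, which is excluded. Similarly, if an $L_c$ is unmatched, then $\alpha_c>\beta_{c-1}$, where $\beta_{-1}=0$. Some walk has more factors $L_c$ than $H_{c-1}$, and we change its last $L_c$ to $H_c$. A step could become too long only if this was its only $L_c$ and was preceded by $H_{c-1}$, which is excluded. If the changed factor is the first of the walk, its new subscript is $j+1\leq m-1$.

A monomial of $X_j$ lies in $X_{j+1}$ exactly when $\alpha_0=0$, and a factor $L_0$ is never matched. So if a string in $X_j$ has an unmatched factor with $c=0$, then only its top lies in $X_{j+1}$. Otherwise the whole string does. The operator
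$$\pi_jf=\frac{x_{j+1}f-x_j\,f(x_j\leftrightarrow x_{j+1})}{x_{j+1}-x_j}$$
sends $x_{j+1}^e$ to $h_e(x_j,x_{j+1})$, and is linear over polynomials symmetric in $x_j,x_{j+1}$. It therefore sends both the character of a string and that of its top to the character of the string. Hence $\ch X_j=\pi_j\ch X_{j+1}$. Since $\pi_jh_k(x_{j+1},\dots,x_{m-1})=h_k(x_j,\dots,x_{m-1})$, the formula for $X_0=X(\kk)$ follows from \eqref{eq:top}.
\end{proof}

\begin{corollary}\label{cor:low}
If $0\neq p\in S(\kk)$, then $\hat p\neq0$ and $\low(p)\in X(\kk)$. The dimension of a subspace of $S(\kk)$ is the number of distinct lowest monomials of its nonzero elements.
\end{corollary}

\begin{proof}
Polynomials with distinct lowest monomials are linearly independent. By Lemmas \ref{lem:walk} and \ref{lem:count}, $S(\kk)$ has a basis whose lowest monomials are the elements of $X(\kk)$, each taken once. This gives the first claim, and Gaussian elimination gives the second.
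\end{proof}

\subsection{Lowest monomials of conformal blocks.}
For a nonzero polynomial $f$ in $L=(L_1,\dots,L_q)$ and $H=(H_1,\dots,H_q)$ put
$$\delta(f)=\deg_\eps f(L+\eps H,H),\qquad\delta'(f)=\deg_\eps f(L,H+\eps L).$$

\begin{lemma}\label{lem:sl2}
Let $f$ be homogeneous of degree $\alpha$ in $L$ and of degree $\beta$ in $H$.
\begin{enumerate}
\item[(a)] We have $\delta(f)-\delta'(f)=\alpha-\beta$.
\item[(b)] Let $f$ also be homogeneous in each pair $L_c,H_c$. Let $\prod L_c^{\alpha_c}H_c^{\beta_c}$ be its lowest monomial, the variables being numbered in the order $L_1,H_1,L_2,H_2,\dots$. Then for every $c$
$$(\alpha_1+\dots+\alpha_c)-(\beta_1+\dots+\beta_{c-1})\leq\delta(f).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(L+H,H)=\sum_{i\leq\delta(f)}f_i(L,H)$, with $f_i$ of degree $\beta+i$ in $H$. Substituting $(-H,H+\eps L)$ for $(L,H)$ gives
$$\eps^\alpha f(L,H+\eps L)=\sum_{i\leq\delta(f)}f_i(-H,H+\eps L).$$
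Hence $\alpha+\delta'(f)\leq\beta+\delta(f)$. Exchanging the roles of $L$ and $H$ gives the opposite inequality. This proves (a).

In (b), $f$ is divisible by $H_q^{\beta_q}$, and the quotient has the same $\delta$. Since $\delta'\geq0$, part (a) applied to the quotient gives the case $c=q$. Let $\bar f$ be the coefficient of $L_q^{\alpha_q}H_q^{\beta_q}$ in $f$. Then $\bar f(L+\eps H,H)$ is the coefficient of the same monomial in $f(L+\eps H,H)$, because $\beta_q$ is minimal and the substitution cannot lower the exponent of $H_q$. So $\delta(\bar f)\leq\delta(f)$, and induction on $q$ gives the other cases.
\end{proof}

\begin{proposition}\label{prop:upper}
If $0\neq p\in\CB^\ell_\zz(\kk,\lla)$, then $\low(p)\in\A^\ell(\kk,\lla)$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:low}, $M=\low(p)$ lies in $X(\kk)$. Let $\nu$ be the content of an initial segment of its word. Fix $0\leq i\leq m-1$ and form the pairs
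$$(L_c,H_c)=(\xi_{mc-i-1},\,\xi_{mc-i}),\qquad c\geq1 .$$
Collect the terms of $\hat p$ that have the same degree as $M$ in each pair and in each unpaired variable. Deleting the unpaired variables gives a polynomial $f$. It satisfies the hypotheses of Lemma \ref{lem:sl2} because $p$ has weight $\lla$, and its lowest monomial comes from $M$. The substitutions defining $\delta$ and $\delta'$ preserve the degrees used to select $f$. So a bound on the $\eps$-degree for $\hat p$ also holds for $f$.

Let $i\geq1$. Then $L_c$ and $H_c$ have letters $i+1$ and $i$. Condition (i) of Definition \ref{def:CB} gives $\delta(f)=0$. By Lemma \ref{lem:sl2}(b), $\nu_{i+1}\leq\nu_i$. In particular the word starts with $1$, so $M$ does not contain $\xi_0$.

Let $i=0$. Then $L_c$ and $H_c$ have letters $1$ and $m$. As $\xi_0$ is absent from $M$, the degrees of $f$ are $\alpha=\lambda_1$ and $\beta=\lambda_m$. Substitution (ii) becomes $H_c\mapsto H_c+\eps L_c$, so $\delta'(f)\leq\ell-d(\lla)$. By Lemma \ref{lem:sl2}, $\delta(f)\leq\ell$ and $\nu_1-\nu_m\leq\ell$.
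\end{proof}

\section{Spanning the space of conformal blocks}\label{sec:span}

\subsection{The lowest monomial of $B(M)$.}

\begin{proposition}\label{prop:lower}
For $M\in\A^\ell(\kk,\lla)$ we have
$$\widehat{B(M)}=\prod_{a<b}(z_b-z_a)^{k_b}\cdot M+\text{higher monomials}.$$
\end{proposition}

\begin{proof}
Expand each row of each determinant $F$ by \eqref{eq:vhat}. Then $\widehat{B(M)}$ is the sum of
$$T(\sigma,\gamma)=\sgn\sigma\ \prod_tz_{\sigma(t)}^{c_t+\gamma_t-1}\ \prod_j\det\big(\xi_{m\gamma_t-r}\big)_{j_t=j,\ r\in[\kappa_j]}$$
over $\sigma\in\Sigma^+$ and all sequences $\gamma=(\gamma_t)$ of positive integers. This expression makes sense for all $\sigma\in\Sigma$. It vanishes unless $\gamma$ is injective on each class. It is unchanged when a permutation of a class is applied to both $\sigma$ and $\gamma$, since the two signs cancel. We may therefore sum instead over all $\sigma\in\Sigma$ and those $\gamma$ that increase strictly on each class. Summing over $\sigma$ first, we get
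\begin{equation}\label{eq:Bhat}
\widehat{B(M)}=\sum_\gamma\ \prod_s\det\big(z_a^{c_t+\gamma_t-1}\big)_{t\in A_s,\ a\in[n_s]}\ \prod_j\det\big(\xi_{m\gamma_t-r}\big)_{j_t=j,\ r\in[\kappa_j]}.
\end{equation}

A monomial contributed by a nonzero term has the form $M'=\prod_t\xi_{u'_t}$ with $u'_t=m\gamma_t-\rho_t$. Here $\rho$ maps the indices of color $j$ bijectively onto $[\kappa_j]$, and the positive integers $c_t+\gamma_t$ are distinct within each thread. Suppose $M'\leq M$. We prove that $\gamma_t=g_t$ and $\rho_t=r_t$, and so $u'_t=u_t$, by descending induction on $t$.

Assume this for the indices beyond $t$. Then all $t'\leq t$ satisfy $u'_{t'}\leq u_t$ and $\rho_{t'}\leq\kappa_{j_{t'}}(t)$. The thread of $t$ has $a_t$ indices $t'\leq t$, so one of them has $c_{t'}+\gamma_{t'}\geq a_t=c_t+g_t$. For this $t'$,
\begin{equation}\label{eq:key}
0\ \geq\ u'_{t'}-u_t\ \geq\ m(c_t-c_{t'})+r_t-\kappa_{j_{t'}}(t).
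\end{equation}
Lemma \ref{lem:colors}(b), applied to $t-1$, shows that $r_t-\kappa_j(t)\geq1-m$ for every $j$, and that $r_t-\kappa_j(t)\geq1$ for $j>j_t$. So \eqref{eq:key} excludes the case $c_{t'}<c_t$, and also the case $c_{t'}=c_t$, $j_{t'}>j_t$. By Lemma \ref{lem:threads}, $t'$ is in the class of $t$. Hence $\gamma_t\geq\gamma_{t'}\geq g_t$. Together with $\rho_t\leq r_t$ and $u'_t\leq u_t=mg_t-r_t$, this forces $\gamma_t=g_t$ and $\rho_t=r_t$.

The sequence $g_t=a_t-c_t$ increases strictly on each class, so it does occur in \eqref{eq:Bhat}. It contributes $M$ with the coefficient $\prod_s\prod_{a<b\leq n_s}(z_b-z_a)$, as claimed.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:lower} the conformal blocks $B(M)$ have distinct lowest monomials, so they are linearly independent. By Corollary \ref{cor:low} and Proposition \ref{prop:upper}, $\dim\CB^\ell_\zz(\kk,\lla)\leq|\A^\ell(\kk,\lla)|$.
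\end{proof}

Thus the dimension depends neither on $\zz$ nor on $\K$, and the $B(M)$ trivialize the bundle of conformal blocks over the whole configuration space. Since each $B(M)$ is a combination of products with standard sizes, we also get the following.

\begin{corollary}\label{cor:span}
For all distinct $z_1,\dots,z_n\in\K$, the products $Q(\U)$ with $|U_j|=\kappa_j$, $j\in[\ell]$, span $\CB^\ell_\zz(\kk,\lla)$. Consequently the algebra
$$\K\ \oplus\bigoplus_{\ell\geq1,\ \kk\in\N^n,\ \lla}\tau^\ell\,\CB^\ell_\zz(\kk,\lla),$$
where $\tau$ is an indeterminate, is generated by the $2^n$ elements $\tau F(U)$, $U\subset[n]$.
\end{corollary}

For $\K=\C$ and $\kk=(1,\dots,1)$ this proves the conjecture of \cite[Section 7.5]{RV}, using only one of the choices of sizes allowed there.

\section{Bases consisting of products}\label{sec:products}

In this section $\kk=(1,\dots,1)$, and we omit it from the notation. We identify the monomial $\prod_ay_a^{(w_a)}$ with the word $w_1\cdots w_n$.

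\subsection{A counterexample at level two.}
Let $\K=\C$, $m=\ell=2$ and $\lla=(N,N)$. For $U\subset[2N]$ of even cardinality put $Q_U=P(U)P([2N]\setminus U)$. Conjecture 6.5 of \cite{RV} says that the $2^{N-1}$ polynomials $Q_U$, with $U$ a union of pairs $\{2i-1,2i\}$ taken up to complement, form a basis for all distinct points. For $N=3$ this is asserted in \cite[Example 6.4]{RV}.

\begin{theorem}
If $N\geq3$ and $z_{2i}=-z_{2i-1}$ for all $i$, then these polynomials do not span $\CB^2_\zz(N,N)$.
\end{theorem}

\begin{proof}
Let $\theta=(1\,2)(3\,4)\cdots(2N-1\ 2N)$ act on the lower indices of the $y$ variables. The denominators in \eqref{eq:P} have degree $(|U|/2)^2$, and $z_{\theta(a)}=-z_a$. Hence $\theta P(U)=(-1)^{|U|/2}P(\theta U)$ and $\theta Q_U=(-1)^NQ_{\theta U}$. So $\theta$ acts by $(-1)^N$ on the span of the proposed basis. If the block $Q_{\{1,3\}}$ were in this span, we would have $Q_{\{1,3\}}=Q_{\{2,4\}}$. For $N\geq3$ there is a word of content $(N,N)$ starting with $2212$. It occurs in $Q_{\{1,3\}}$ but not in $Q_{\{2,4\}}$.
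\end{proof}

\subsection{The case $m=2$.}
Let $\K$ be arbitrary again, and let $m=2$. View an admissible word $w$ as a path from height $0$ to height $d(\lla)$, where $1$ is a step up and $2$ a step down. It stays between the heights $0$ and $\ell$. Sort its steps by decreasing final height, and steps with the same final height from last to first. Let $w^*$ be the resulting word. This rearrangement is a version of the zeta map of \cite{AKOP}, one of the sweep maps of \cite{ALW}. For $j\in[\ell]$, let $U_j(w)$ be the set of positions in $w^*$ of the steps between the heights $j-1$ and $j$.

\begin{theorem}\label{thm:m2}
For all distinct points, the products $\prod_jP(U_j(w))$, with $w$ admissible, form a basis of $\CB^\ell_\zz(\lla)$. The coefficients of the words $w^*$ form a basis of the dual space.
\end{theorem}

\begin{proof}
In the positions $U_j(w)$ the word $w^*$ reads $1\cdots12\cdots2$. The number of $1$'s there exceeds the number of $2$'s by one if $j\leq d(\lla)$, and equals it otherwise. So the product lies in $\CB^\ell_\zz(\lla)$. By \eqref{eq:P}, its lexicographically first word is $w^*$. By Theorem \ref{thm:main} the number of products is the dimension. Both claims follow by triangularity once we show that $w^*$ determines $w$.

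Read backwards, $w^*$ is a concatenation $E_0E_1E_2\cdots$, where $E_h$ lists the steps ending at height $h$ in their original order. The word $E_0$ has only $2$'s, and every other nonempty $E_h$ starts with $1$. The number of $1$'s in $E_{h+1}$ is the number of $2$'s in $E_h$, plus one if $h<d(\lla)$. So $E_0,E_1,\dots$ are determined in turn: each is the longest next segment with the prescribed number of $1$'s. Now retrace the path from its end. At height $h$, the last unused letter of $E_h$ is the preceding step.
\end{proof}

\begin{example}
For $\lla=(3,3)$ and $\ell=2$ we get $Q_\emptyset$, $Q_{\{1,2\}}$, $Q_{\{1,3\}}$, $Q_{\{5,6\}}$. Thus \cite[Example 6.4]{RV} becomes correct when $Q_{\{3,4\}}$ is replaced by $Q_{\{1,3\}}$.
\end{example}

\subsection{The case $\ell=2$.}\label{sec:dual}
First let $m,\ell\geq2$ be arbitrary. The standard sizes form a partition $\kka=(\kappa_1,\dots,\kappa_\ell)$ with $\kappa_1-\kappa_\ell\leq m$. Let $\CB'$ be the space of $\mathfrak{sl}_\ell$ conformal blocks of level $m$ and weight $\kka$ at the same points, in variables $\eta^{(j)}_a$, $j\in[\ell]$. Over $\C$ the following is a form of the rank-level duality of \cite{NT}.

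\begin{proposition}\label{prop:dual}
There is an isomorphism $(\CB')^*\to\CB^\ell_\zz(\lla)$ which, for every decomposition $[n]=U_1\sqcup\dots\sqcup U_\ell$ with $|U_j|=\kappa_j$, sends the coefficient of $\prod_j\prod_{a\in U_j}\eta^{(j)}_a$ to $\pm\prod_jF(U_j)$.
\end{proposition}

\begin{proof}
Let $b_{ij}=\mu(\kappa_j)_i$ be the number of boxes of color $j$ in row $i$ of $\lla$. Then $(b_{i1},\dots,b_{i\ell})$ is the partition of $\lambda_i$ into $\ell$ parts differing by at most one. The standard sizes for $\CB'$ are $\sum_jb_{ij}=\lambda_i$. Consider
$$\Phi=\det\big(z_a^c\,y^{(i)}_a\,\eta^{(j)}_a\big),$$
with rows $a\in[n]$ and columns $(i,j,c)$, $0\leq c<b_{ij}$. Laplace expansion with the columns grouped by $j$ shows that the coefficients of the $\eta$-monomials in $\Phi$ are the products $\pm\prod_jF(U_j)$. By Corollary \ref{cor:span} they span $\CB^\ell_\zz(\lla)$. Grouping by $i$ shows in the same way that the coefficients of the $y$-monomials span $\CB'$. So $\Phi$ is a nondegenerate element of $\CB^\ell_\zz(\lla)\otimes\CB'$.
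\end{proof}

For $\ell=2$, Theorem \ref{thm:m2} applies to $\CB'$ and gives a basis of $(\CB')^*$. Its image under Proposition \ref{prop:dual} is the following basis.

\begin{theorem}
Let $\ell=2$ and $m\geq2$. Let $w$ run over the words in the letters $1,2$ that are admissible for the content $(\kappa_1,\kappa_2)$ and the level $m$. Then for all distinct points the products
$$P(\{a:w^*_a=1\})\cdot P(\{a:w^*_a=2\})$$
form a basis of $\CB^2_\zz(\lla)$. \qed
\end{theorem}

\end{document}
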